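\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\inner}[3][]{\langle #2,#3\rangle_{#1}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Qb}{\overline{Q}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A Galerkin method for FSI and porous media]{A Galerkin method for fluid-structure interaction and porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

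\begin{document}

\begin{abstract}
We study a viscoelastic porous body that undergoes large deformations inside an incompressible Navier-Stokes fluid, with inertia in both phases. Bene\v{s}ov\'a, Kampschulte and Schwarzacher constructed weak solutions up to the first contact by a variational scheme with two time scales. We give a short, self-contained existence proof that uses a single Galerkin approximation of the unregularized equations.
\end{abstract}

\maketitle

\section{Introduction}

Filters, masks and soft tissues are elastic bodies that are surrounded by a fluid and also permeated by it. Their motion is the subject of \emph{fluid-poroelastic structure interaction (FPSI)}. Much of the existence theory concerns Biot's model with a fixed interface, see e.g.\ \cite{Ces17}; a regularized problem with a moving interface is treated in \cite{KCM23}. Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS} proved existence of weak solutions for a model with \emph{large deformations}, in which the stored energy is non-convex and is finite only on a non-convex set. The purpose of this work is to give a simpler proof of their result.

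The proof in \cite{BKS} follows the variational method of \cite{BKS-FSI}. The energy and the dissipation are regularized by higher derivatives. A time-delayed equation is solved by minimizing movements, together with a discrete flow map for the fluid. The solutions are then glued, and the delay is sent to zero with the help of time-averaged momenta. For a solid without fluid, \v{C}e\v{s}\'ik and Schwarzacher \cite{CS} showed that the two time scales can be merged, by estimating the non-convexity of the energy.

We keep time continuous and discretize space instead. This leaves one system of ordinary differential equations and one limit passage. It requires no regularization, no flow map and no approximation of the initial deformation.

The ingredients have a history. The closest work in method is that of Roub\'i\v{c}ek and Tomassetti \cite{RT}. They combine a Galerkin scheme for large-strain elastodynamics with the determinant bound of Healey and Kr\"omer \cite{HK}, and they couple the solid to an Eulerian field without requiring injectivity. Their highest-order energy is chosen to be quadratic, so that the leading term of the equation is linear. Here that term is nonlinear. We treat it by a short variant of the monotonicity method \cite{Lions}, whose use for damped quasilinear wave equations is classical \cite{Tsu}. The compactness argument for the velocities is Hopf's \cite{Hopf}.

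We obtain weak solutions in the class defined in \cite{BKS}, with the energy inequality, up to the first contact. The theorem printed in \cite{BKS} lists two further regularity properties, which are not derived there. One of them is false for the data considered. The other is continuity in time with values in $W^{2,q}$. We prove it at all times for the weak topology, but only at almost all times for the norm topology. Remark~\ref{rem:compare} gives the details.

Section~\ref{sec:mod} contains the model and the theorem, Section~\ref{sec:overview} explains the strategy, and Section~\ref{sec:proof} gives the proof.

\section{Modeling and main results}\label{sec:mod}

The model is that of \cite{BKS}. Let $n\ge2$, and let the reference configuration $Q$ and the container $\Omega$ be bounded Lipschitz domains in $\R^n$. The solid is described by a deformation $\eta(t)\colon Q\to\Omega$ with prescribed values $\gamma$ on a closed, possibly empty set $P\subset\Qb$. The fluid fills all of $\Omega$. Its velocity $v$ is divergence free and vanishes on $\partial\Omega$. \emph{We extend all fluid fields by zero to $\R^n$.} The densities $\rho_s,\rho_f$ and the viscosity $\nu$ are positive constants. We write $\varepsilon v$ for the symmetric part of $\nabla v$, and subscripts $Q$ and $\Omega$ indicate $L^2$ norms and scalar products.

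Fix $q>n$ and $a>\frac{qn}{q-n}$. The stored energy is
\[
E(\eta):=\int_Q W(\nabla\eta)+\tfrac1q|\nabla^2\eta|^q\,dx,\qquad
W(F):=\tfrac18|F^TF-I|_{\mathcal C}^2+(\det F)^{-a},
\]
if $\det\nabla\eta>0$ a.e., and $E(\eta):=\infty$ otherwise. Here $|\cdot|^2_{\mathcal C}$ is the quadratic form of a positive definite tensor $\mathcal C$. The viscosity of the solid and the drag between the phases have the potentials
\[
R(\eta,w):=\int_Q|\nabla w^T\nabla\eta+\nabla\eta^T\nabla w|^2\,dx,\qquad
A(\eta,w):=\frac12\int_Q w\cdot\kappa(\nabla\eta)w\,dx,
\]
where $\kappa$ is smooth on $\{\det F>0\}$ with symmetric positive semi-definite values. The admissible deformations are those satisfying the Ciarlet-Ne\v{c}as condition \cite{CN}:
\[
\mathcal E:=\Big\{\eta\in W^{2,q}(Q;\R^n):\ \eta(Q)\subset\Omega,\ E(\eta)<\infty,\ \abs{\eta(Q)}=\int_Q\det\nabla\eta\,dx\Big\}.
\]
Formally, the equations are
\begin{align*}
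\rho_s\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=-g&&\text{in }Q,\\
\rho_f(\partial_tv+v\cdot\nabla v)-\nu\diver\varepsilon v+\nabla p&=f+\mathbf 1_{\eta(Q)}\tfrac{g}{\det\nabla\eta}\circ\eta^{-1}&&\text{in }\Omega,
\end{align*}
with the drag $g=\kappa(\nabla\eta)(\partial_t\eta-v\circ\eta)$, natural boundary conditions on $\partial Q\setminus P$, and initial data $(\eta,\partial_t\eta,v)(0)=(\eta_0,b,v_0)$.

For the test functions, let $X:=\{\phi\in W^{2,q}(Q;\R^n):\phi|_P=0\}$, let $Y$ be the $C^1$-closure of the divergence free fields in $C_c^\infty(\Omega;\R^n)$, and put $Z:=X\times Y$.

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T^*]$ is a pair
\[
\eta\in L^\infty(0,T^*;W^{2,q}(Q))\cap W^{1,2}(0,T^*;W^{1,2}(Q)),\qquad v\in L^2(0,T^*;W^{1,2}_0(\Omega))
\]
such that $\eta(0)=\eta_0$, $\diver v=0$, $\eta(t)\in\mathcal E$ and $\eta(t)|_P=\gamma$ for all $t$, and
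\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_0^{T^*}\!\!-\rho_s\inner[Q]{\partial_t\eta}{\partial_t\phi}-\rho_f\inner[\Omega]{v}{\partial_t\xi+v\cdot\nabla\xi}+\inner{DE(\eta)}{\phi}+\inner{D_2R(\eta,\partial_t\eta)}{\phi}\\
&\qquad+\inner{D_2A(\eta,\partial_t\eta-v\circ\eta)}{\phi-\xi\circ\eta}+\nu\inner[\Omega]{\varepsilon v}{\varepsilon\xi}-\inner[\Omega]{f}{\xi}\,dt\\
&=\rho_s\inner[Q]{b}{\phi(0)}+\rho_f\inner[\Omega]{v_0}{\xi(0)}
\end{aligned}
\end{equation}
for all $(\phi,\xi)\in C^1([0,T^*];Z)$ that vanish at $T^*$.
\end{definition}

We say that a map $\zeta\in C^1(\Qb;\R^n)$ with $\zeta|_P=\gamma$ \emph{has contact} if its free boundary touches the wall or another boundary point, that is,
\[
\zeta(x)\in\partial\Omega\cup\zeta(\partial Q\setminus\{x\})\quad\text{for some }x\in\partial Q\setminus P.
\]
We call $\eta_0$ \emph{separated} if it is not a $C^1$-limit of such maps. The symbol $C_w$ denotes weak continuity in time.

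\begin{theorem}[Existence of weak solutions]\label{thm:main}
Let $T>0$, $f\in L^2((0,T)\times\Omega;\R^n)$, $b\in L^2(Q;\R^n)$, $v_0\in L^2(\Omega;\R^n)$, and let $\eta_0\in\mathcal E$ with $\eta_0|_P=\gamma$. There exist
\begin{align*}
\eta&\in C_w([0,T];W^{2,q}(Q))\cap C([0,T];C^1(\Qb))\cap W^{1,2}(0,T;W^{1,2}(Q)),\\
v&\in C_w([0,T];L^2(\Omega))\cap L^2(0,T;W_0^{1,2}(\Omega)),
\end{align*}
with $\partial_t\eta\in C_w([0,T];L^2(Q))$, that have the following properties. Let $T^*$ be the first time of contact, i.e.\ the infimum of all $t$ for which $\eta(t)$ has contact, or $T^*=T$ if there is no such $t$.
\begin{enumerate}
\item[(i)] The pair $(\eta,v)$ is a weak solution on $[0,T^*]$, and $T^*>0$ if $\eta_0$ is separated.
\item[(ii)] For every $t\in[0,T]$,
\begin{align*}
&E(\eta(t))+\tfrac{\rho_s}2\norm[Q]{\partial_t\eta(t)}^2+\tfrac{\rho_f}2\norm[\Omega]{v(t)}^2\\
&\qquad+\int_0^t2R(\eta,\partial_t\eta)+2A(\eta,\partial_t\eta-v\circ\eta)+\nu\norm[\Omega]{\varepsilon v}^2\,ds\\
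&\le E(\eta_0)+\tfrac{\rho_s}2\norm[Q]{b}^2+\tfrac{\rho_f}2\norm[\Omega]{v_0}^2+\int_0^t\inner[\Omega]{f}{v}\,ds.
\end{align*}
\item[(iii)] The map $t\mapsto\eta(t)$ is continuous in the norm of $W^{2,q}(Q)$ at $t=0$ and at almost every $t$.
\end{enumerate}
\end{theorem}

\begin{remark}[The initial configuration]
The first time of contact can be positive only if there is no contact initially, and the proof in \cite{BKS} assumes this as well. Separation makes the assumption precise, as the condition $\eta_0\in\operatorname{int}\mathcal E$ does in \cite{BKS-FSI}. It holds if $\eta_0$ is injective on $\Qb$ and $\eta_0(\Qb)\subset\Omega$. For a body clamped to the wall, the second condition can be replaced by $\dist(\eta_0(x),\partial\Omega)\ge c\dist(x,P)$ on $\partial Q$ for some $c>0$. Indeed, $\eta_0$ is then bi-Lipschitz by Lemma~\ref{lem:sub}(b), while for $\zeta$ close to $\eta_0$ the difference $\zeta-\eta_0$ has a small Lipschitz norm and vanishes on $P$.
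\end{remark}

\begin{remark}[Comparison with the statement in \cite{BKS}]\label{rem:compare}
We refer to the preprint version of \cite{BKS}. The signs and densities in \eqref{eq:weak} are those dictated by the energy balance; some are misprinted there. Two other points need comment.

First, the theorem there lists $v\in W^{1,2}((0,T^*)\times\Omega)$, whereas its definition of weak solution and its proof have $v\in L^2(0,T^*;W_0^{1,2}(\Omega))$. The former cannot hold for all $v_0\in L^2$. Take $v_0(y)=\mathbf 1_B(y)\,\Lambda(y-y_0)$, where $B\Subset\Omega$ is a ball centered at $y_0$ and $\Lambda\ne0$ is a skew-symmetric matrix. This field lies in the $L^2$-closure of $Y$, so \eqref{eq:weak} forces $v(0)=v_0$. It jumps across $\partial B$ and hence is not in the trace space $W^{1/2,2}(\Omega)$.

Second, the theorem there lists $\eta\in C^0([0,T^*];W^{2,q}(Q))$. The bounds proved there give this for the weak topology, and that is the sense in which we prove it, with (iii) as an addition. Norm continuity at \emph{every} time is established neither in \cite{BKS} nor here. The usual route to it is a chain rule for the energy, which inertia obstructs; compare \cite{ABFS}.
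\end{remark}

\subsection*{Limitations and generalizations}
The proof applies to every smooth density with $W(F)\ge c(\det F)^{-a}$, $c>0$. The pressure is recovered as a distribution by de Rham's theorem. The pair $(\eta,v)$ solves the equations on all of $[0,T]$, but the model has no contact forces, so matter may interpenetrate after $T^*$. We use in an essential way that the fluid occupies a fixed domain and acts on the solid through a force. The argument therefore does not replace \cite{BKS-FSI} for impermeable solids.

\section{Galerkin strategy -- Overview of the proof of Theorem \ref{thm:main}}\label{sec:overview}

Consider first a particle with $\ddot x=-\nabla E(x)$, where $E\ge0$ is smooth on an open subset of $\R^N$ and blows up at its boundary. A time discretization of this equation has no chain rule, so the non-convexity of $E$ obstructs the energy estimate. This is the difficulty that the two time scales of \cite{BKS} overcome. For the differential equation itself it does not arise. The quantity $E(x)+\frac12|\dot x|^2$ is conserved, and so the particle stays away from the boundary whatever the shape of $E$. By the Healey-Kr\"omer bound, our stored energy is of this type on every finite-dimensional affine space through $\eta_0$. Three observations complete the argument.

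\emph{The constraints can be dropped.} Deformations of bounded energy have bounded multiplicity. Hence $v\circ\eta$ is controlled in $L^2$ even if $\eta$ is not injective or leaves $\Omega$. We solve the equations on $[0,T]$ and check afterwards that $\eta(t)\in\mathcal E$ until contact occurs.

\emph{The two velocities form one unknown.} The pair $(\partial_t\eta,v)$ lives on fixed domains and is bounded in $L^2(0,T;W^{1,2})$. The standard compactness argument for the Navier-Stokes equations applies to it unchanged.

\emph{The Galerkin spaces are nested.} For $M\le N$, the difference $\eta_N-\eta_M$ of two approximations is an admissible test function for the $N$-th equation. This one test gives strong convergence of $\nabla^2\eta_N$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use only textbook results. Among them are Korn's inequality on Lipschitz domains, $\norm[Q]{\nabla w}\le C(\norm[Q]{\varepsilon w}+\norm[Q]{w})$ for $w\in W^{1,2}(Q;\R^n)$, and the Radon-Riesz property: in $L^q$, weak convergence and convergence of the norms imply strong convergence.

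\subsection{Existence for the finite-dimensional problem}

We begin with three estimates on the sets
\[
S_K:=\{\eta\in W^{2,q}(Q;\R^n):E(\eta)+\norm[Q]{\eta}\le K\}.
\]
Part (a) is due to Healey and Kr\"omer \cite{HK}. Part (c) is a form of the Korn inequality of Neff \cite{Neff} and Pompe \cite{Pompe}, used uniformly on sublevel sets in \cite{MR}. We include the proofs.

\begin{lemma}[Deformations of bounded energy]\label{lem:sub}
For every $K$ there are $C,r>0$ such that all $\eta\in S_K$ satisfy:
\begin{enumerate}
\item[(a)] $\norm[W^{2,q}]{\eta}\le C$ and $\det\nabla\eta\ge1/C$ on $\Qb$.
\item[(b)] $|x-x'|\le C|\eta(x)-\eta(x')|$ for $x,x'\in\Qb$ with $|x-x'|\le r$, and $\norm[Q]{g\circ\eta}\le C\norm[L^2(\R^n)]{g}$ for all $g\in L^2(\R^n)$.
\item[(c)] $\norm[Q]{\nabla w}^2\le C\big(R(\eta,w)+\norm[Q]{w}^2\big)$ for all $w\in W^{1,2}(Q;\R^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
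(a) We have $\norm[W^{2,q}]{\eta}\le C(\norm[L^q]{\nabla^2\eta}+\norm[Q]{\eta})\le C$. Thus $\eta$ has an extension to $\R^n$ with $C^{1,\alpha}$-norm at most $C$, where $\alpha:=1-n/q$. Suppose that $\det\nabla\eta(x)\le s^\alpha$ for some $x\in\Qb$ and $s\in(0,1]$. Then $\det\nabla\eta\le Cs^\alpha$ on $Q\cap B_s(x)$, a set of measure at least $s^n/C$. Hence $K\ge s^{n-a\alpha}/C$. Since $a\alpha>n$, this is impossible for $s$ below a threshold that depends only on $K$.

(b) By (a), the matrices $(\nabla\eta(x))^{-1}$ are uniformly bounded, so
\[
|x-x'|\le C|\nabla\eta(x)(x-x')|\le C|\eta(x)-\eta(x')|+C|x-x'|^{1+\alpha}.
\]
For small $r$ the last term is absorbed. Now cover $Q$ by finitely many balls of diameter $r$. On the part of $Q$ in each ball, $\eta$ is injective with Jacobian at least $1/C$, and a change of variables gives the second estimate.

(c) Let $(\chi_j)$ be a finite smooth partition of unity on $\Qb$, subordinate to balls $B_s(x_j)$ with $x_j\in\Qb$. Put $F_j:=\nabla\eta(x_j)$ and $w_j:=\chi_jw$. Korn's inequality for $F_j^Tw_j$ and the bound $|\nabla\eta-F_j|\le Cs^\alpha$ on $B_s(x_j)$ give
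\begin{align*}
\norm[Q]{\nabla w_j}&\le C\norm[Q]{\nabla w_j^TF_j+F_j^T\nabla w_j}+C\norm[Q]{w}\\
&\le CR(\eta,w)^{1/2}+Cs^\alpha\norm[Q]{\nabla w_j}+C_s\norm[Q]{w},
\end{align*}
with $C$ independent of $s$. Choose $s$ with $Cs^\alpha\le\frac12$ and sum over $j$.
\end{proof}

By (a), the set $\{E<\infty\}=\{\min_{\Qb}\det\nabla\eta>0\}$ is open in $W^{2,q}$. On it $E$ is differentiable, and since $q>2$ its derivative
\[
\inner{DE(\eta)}{\phi}=\int_QW'(\nabla\eta)\cdot\nabla\phi+|\nabla^2\eta|^{q-2}\nabla^2\eta\cdot\nabla^2\phi\,dx
\]
is locally Lipschitz.

From now on we write $u=(w,v)$ for velocities, $z=(\phi,\xi)$ for test functions, and $u_0:=(b,v_0)$. We equip $L^2(Q)\times L^2(\Omega)$ with the scalar product
\[
(u,z)_H:=\rho_s\inner[Q]{w}{\phi}+\rho_f\inner[\Omega]{v}{\xi}.
\]
Let $H$ be the closure of $Z$ in this space, and let $V:=W^{1,2}(Q)\times W_0^{1,2}(\Omega)$. All dissipative terms are collected in the linear operator
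\[
L_\eta u:=\Big(\sqrt2\,(\nabla w^T\nabla\eta+\nabla\eta^T\nabla w),\ \kappa(\nabla\eta)^{1/2}(w-v\circ\eta),\ \sqrt\nu\,\varepsilon v\Big),
\]
which takes values in a product of $L^2$ spaces. Indeed, $\inner{L_\eta u}{L_\eta z}$ is the sum of the three dissipative terms in \eqref{eq:weak}, and
\[
\norm{L_\eta u}^2=2R(\eta,w)+2A(\eta,w-v\circ\eta)+\nu\norm[\Omega]{\varepsilon v}^2.
\]
The total force is
\[
\mathcal F(\eta,u;z):=-\inner{DE(\eta)}{\phi}-\inner{L_\eta u}{L_\eta z}+\rho_f\inner[\Omega]{v}{v\cdot\nabla\xi}+\inner[\Omega]{f}{\xi}.
\]

Since $X$ and $Y$ are separable, we can choose increasing finite-dimensional subspaces $Z_N=X_N\times Y_N$ whose union is dense in $Z$. Let $\Pi_N$ be the $(\cdot,\cdot)_H$-orthogonal projection onto $Z_N$. We look for $\eta_N(t)\in\eta_0+X_N$ and $u_N(t)=(w_N,v_N)(t)\in Z_N$ such that
\begin{equation}\label{eq:gal}
\partial_t\eta_N=w_N,\qquad(\partial_tu_N,z)_H=\mathcal F(\eta_N,u_N;z)\quad\text{for all }z\in Z_N,
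\end{equation}
with $\eta_N(0)=\eta_0$ and $u_N(0)=\Pi_Nu_0$.

\begin{proposition}[Galerkin solutions]\label{prop:gal}
Problem \eqref{eq:gal} has a solution on $[0,T]$. Its energy $e_N:=E(\eta_N)+\frac12\norm[H]{u_N}^2$ satisfies
\begin{equation}\label{eq:energy}
e_N(t)+\int_0^t\norm{L_{\eta_N}u_N}^2\,ds=e_N(0)+\int_0^t\inner[\Omega]{f}{v_N}\,ds.
\end{equation}
Moreover, $\eta_N(t)\in S_K$ with $K$ independent of $N$ and $t$, the sequence $u_N$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $L_{\eta_N}u_N$ is bounded in $L^2$.
\end{proposition}

\begin{proof}
System \eqref{eq:gal} is an ODE on the open subset $\{E(\eta)<\infty\}$ of $(\eta_0+X_N)\times Z_N$. Its right-hand side is a locally Lipschitz function of $(\eta,u)$ plus an $L^2$ function of time. So it has a maximal absolutely continuous solution.

Take $z=u_N$. The convective term vanishes, and the chain rule gives \eqref{eq:energy}. We have $E\ge0$ and $e_N(0)\le E(\eta_0)+\frac12\norm[H]{u_0}^2$. Hence Gronwall's lemma bounds the left-hand side of \eqref{eq:energy} independently of $N$ and $t$. Since $\eta_N(t)=\eta_0+\int_0^tw_N\,ds$, it follows that $\eta_N(t)\in S_K$. By Lemma~\ref{lem:sub}(a), the solution stays in a compact subset of the domain of the ODE, so it exists on $[0,T]$. The bound in $L^2(0,T;V)$ follows from Lemma~\ref{lem:sub}(c) and from $\norm[\Omega]{\nabla v_N}^2=2\norm[\Omega]{\varepsilon v_N}^2$.
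\end{proof}

\subsection{Convergence to the full problem}

We pass to subsequences without relabeling.

\subsubsection*{Step 1: Compactness}
By Proposition~\ref{prop:gal} and Lemma~\ref{lem:sub}(a),
\[
|\mathcal F(\eta_N,u_N;z)|\le C\big(1+\norm{L_{\eta_N}u_N}+\norm[\Omega]{f}\big)\norm[Z]{z}.
\]
So for fixed $M$ the functions $\Pi_Mu_N$, $N\ge M$, are bounded in $W^{1,2}(0,T;Z_M)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, they converge uniformly on $[0,T]$ for every $M$. As $u_N$ is bounded in $L^\infty(0,T;H)$, there is $u=(w,v)\in C_w([0,T];H)$ with $u_N(t)\weakto u(t)$ for every $t$.

The projections $\Pi_M$ converge to the identity uniformly on compact subsets of $H$. By Rellich's theorem, there are therefore $\delta_M\to0$ with $\norm[H]{z-\Pi_Mz}\le\delta_M\norm[V]{z}$ for all $z\in V\cap H$. Hence
\[
\norm[L^2(0,T;H)]{u_N-u_{N'}}\le\norm[L^2(0,T;H)]{\Pi_M(u_N-u_{N'})}+C\delta_M,
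\]
so $u_N$ is a Cauchy sequence. We conclude that
\begin{equation}\label{eq:u}
u_N\to u\ \text{ in }L^2(0,T;H),\qquad u_N\weakto u\ \text{ in }L^2(0,T;V).
\end{equation}

Put $\eta(t):=\eta_0+\int_0^tw\,ds$. Then $\eta_N\to\eta$ in $C([0,T];L^2(Q))$. Since $S_K$ is bounded in $W^{2,q}$ and relatively compact in $C^1(\Qb)$, this improves to
\begin{equation}\label{eq:eta}
\eta_N\to\eta\ \text{ in }C([0,T];C^1(\Qb)),\qquad\eta_N(t)\weakto\eta(t)\ \text{ in }W^{2,q}\text{ for every }t.
\end{equation}
The gradients $\nabla\eta_N$ take values in one compact subset of $\{\det F>0\}$. Thus $W$, $W'$ and $\kappa^{1/2}$, evaluated at $\nabla\eta_N$, converge uniformly. In particular $E(\eta(t))\le\liminf E(\eta_N(t))$ and $\eta(t)\in S_K$. The pair $(\eta,v)$ lies in the spaces listed in the theorem, with $\diver v=0$ and $\eta(t)|_P=\gamma$.

\subsubsection*{Step 2: The dissipation}
Let $g\in C_c((0,T)\times\R^n;\R^n)$. Lemma~\ref{lem:sub}(b) gives, with $L^2$ norms in space-time,
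\[
\norm{v_N\circ\eta_N-v\circ\eta}\le C\norm{v_N-g}+\norm{g\circ\eta_N-g\circ\eta}+C\norm{g-v}.
\]
Letting $N\to\infty$ and then $g\to v$, we find $v_N\circ\eta_N\to v\circ\eta$ in $L^2$. Together with \eqref{eq:u} and \eqref{eq:eta}, this yields
\begin{equation}\label{eq:L}
L_{\eta_N}u_N\weakto L_\eta u,\qquad L_{\eta_N}z\to L_\eta z\qquad\text{in }L^2,
\end{equation}
for every $z\in C([0,T];Z)$.

\subsubsection*{Step 3: The second gradients}
Write $G_N:=\nabla^2\eta_N$, $G:=\nabla^2\eta$ and $\sigma_N:=|G_N|^{q-2}G_N$. Let $\norm[p]{\cdot}$ be the norm of $L^p((0,T)\times Q)$. We have $G_N\weakto G$ in $L^q$, and we may assume that $\norm[q]{G_N}\to\ell$ and $\sigma_N\weakto\sigma$ in $L^{q'}$.

For $M\le N$, the difference $d:=\eta_N-\eta_M$ takes values in $X_N$ and vanishes at $t=0$. Test \eqref{eq:gal} with $(d,0)$ and integrate by parts in time:
\begin{align*}
\norm[q]{G_N}^q-\int_0^T\!\!\!\int_Q\sigma_N\cdot G_M
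&=\rho_s\int_0^T\inner[Q]{w_N}{w_N-w_M}\,dt-\rho_s\inner[Q]{w_N(T)}{d(T)}\\
&\quad-\int_0^T\inner[Q]{W'(\nabla\eta_N)}{\nabla d}+\inner{L_{\eta_N}u_N}{L_{\eta_N}(d,0)}\,dt.
\end{align*}
The right-hand side is at most $C\big(\norm[2]{w_N-w_M}+\sup_t\norm[C^1]{d(t)}\big)$ in absolute value. By \eqref{eq:u} and \eqref{eq:eta}, it tends to zero as $M,N\to\infty$. Letting first $N\to\infty$ and then $M\to\infty$, we obtain
\[
\ell^q=\int_0^T\!\!\!\int_Q\sigma\cdot G\le\norm[q']{\sigma}\norm[q]{G}\le\ell^{q-1}\norm[q]{G}.
\]
So $\ell\le\norm[q]{G}$, and the reverse inequality holds by weak convergence. The Radon-Riesz property gives
\begin{equation}\label{eq:G}
G_N\to G\ \text{ in }L^q,\qquad\text{and hence}\qquad\sigma_N\to|G|^{q-2}G\ \text{ in }L^{q'}.
\end{equation}

\subsubsection*{Step 4: The equation and the energy inequality}
Let $z\in C^1([0,T];Z_M)$ and $t\in[0,T]$. For $N\ge M$, \eqref{eq:gal} gives
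\[
(u_N(t),z(t))_H-(u_0,z(0))_H=\int_0^t(u_N,\partial_tz)_H+\mathcal F(\eta_N,u_N;z)\,ds.
\]
Every term converges by \eqref{eq:u}--\eqref{eq:G}; for the convective term, note that $v_N\otimes v_N\to v\otimes v$ in $L^1$. So the same identity holds for $(\eta,u)$. Both of its sides are continuous in $z\in C^1([0,T];Z)$. The functions used so far are dense in this space, as one sees by approximating $\partial_tz$ by piecewise affine functions with values in some $Z_M$. The identity therefore holds for all $z\in C^1([0,T];Z)$, and the choice $t=T^*$ gives \eqref{eq:weak}.

Assertion (ii) follows from \eqref{eq:energy} by weak lower semicontinuity, using $u_N(t)\weakto u(t)$, \eqref{eq:eta} and \eqref{eq:L}.

\subsubsection*{Step 5: Continuity in norm}
Put $e:=E(\eta)+\frac12\norm[H]{u}^2$ and $\bar e:=\liminf e_N$. Then $e\le\bar e$ everywhere. Equality holds at $t=0$. By \eqref{eq:u}, \eqref{eq:eta} and \eqref{eq:G}, it also holds almost everywhere once we pass to a subsequence. By \eqref{eq:energy}, the function $\bar e(t)-\int_0^t\inner[\Omega]{f}{v}\,ds$ is non-increasing. Thus $\bar e$ is upper semicontinuous at $0$ and continuous outside a countable set. It follows that
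\[
\limsup_{s\to t}e(s)\le e(t)\qquad\text{for }t=0\text{ and for almost every }t.
\]
Each of the three summands of $e$ is lower semicontinuous in time, so each is continuous at such $t$. This applies in particular to $\norm[L^q(Q)]{\nabla^2\eta}^q$. Weak continuity and the Radon-Riesz property give (iii).

\subsection{Admissibility up to the first contact}

If $\eta_0$ is separated, then $T^*>0$ because $\eta\in C([0,T];C^1(\Qb))$. It remains to show that $\eta(t)\in\mathcal E$ for $t\le T^*$. We may assume $T^*>0$, and we put $I:=[0,T^*)$.

The Jacobian is positive, so the implicit function theorem with parameters $(t,y)$ shows that interior preimages persist:
\begin{equation}\label{eq:open}
\text{for open }U\subset Q,\text{ the set }\{(t,y):y\in\eta(t,U)\}\text{ is open in }[0,T]\times\R^n.
\end{equation}
In particular, each $\eta(t)$ is an open map on $Q$. By the area formula, the Ciarlet-Ne\v{c}as condition says that almost every point of the image has one preimage. For an open map this is equivalent to injectivity on $Q$.

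\subsubsection*{The solid stays in $\Omega$}
During $I$, the points of $P$ do not move and the points of $\partial Q\setminus P$ do not meet $\partial\Omega$. Hence $\eta(t,\partial Q)\subset\overline\Omega$. For $y\notin\overline\Omega$, the set $\{t\in I:y\in\eta(t,\Qb)\}$ is therefore open in $I$ by \eqref{eq:open}. It is also closed in $I$ and does not contain $0$, so it is empty. By continuity, $\eta(t,Q)\subset\overline\Omega$ for all $t\le T^*$. Being open, $\eta(t,Q)$ lies in $\Omega$.

\subsubsection*{The solid does not overlap itself}
For $x\in\Qb$ let
\[
I_x:=\{t\in I:\eta(t,x)\in\eta(t,Q\setminus\{x\})\}.
\]
This set is open in $I$ by \eqref{eq:open}. It does not contain $0$, since $\eta_0$ is continuous on $\Qb$, and open and injective on $Q$. We show that it is closed in $I$ and hence empty, first for $x\in\partial Q$ and then for $x\in Q$.

Let $t_k\to t\in I$ and $\eta(t_k,x)=\eta(t_k,x_k)$, where $x_k\in Q\setminus\{x\}$ and $x_k\to x'\in\Qb$. Then $\eta(t,x)=\eta(t,x')$, and $x'\ne x$ by Lemma~\ref{lem:sub}(b). If $x'\in Q$, then $t\in I_x$, as required. The case $x'\in\partial Q$ does not occur:
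\begin{itemize}
\item If $x\in\partial Q$, the absence of contact at time $t$ forces $x,x'\in P$. Then $\eta(t_k,x')=\eta(t_k,x)=\eta(t_k,x_k)$, which contradicts Lemma~\ref{lem:sub}(b) for large $k$.
\item If $x\in Q$, then $t\in I_{x'}$, and this set is empty by the first case.
\end{itemize}
So $\eta(t)$ is injective on $Q$ for $t<T^*$. The same holds at $T^*$, because by \eqref{eq:open} an overlap at that time would already be present slightly earlier. This proves (i) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
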